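\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\Pw}{\mathsf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{Flash Signaling Is Optimal for Fading Broadcast Channels at Low SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the capacity region per unit-energy of the two-receiver
Gaussian broadcast channel with memoryless fading that is unknown to the
transmitter. The two fading laws are arbitrary, so the channel need not be
degraded, and there may be a common message as well as two private ones.
Without fading, time sharing between the private messages is known to be
optimal. Here we show that with fading it can be beaten, and that the whole
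region is achieved by two-level pulse-position modulation with threshold
detection. The region is the same whether or not the receivers know the
fading. If they do, an asymmetric one-bit quantizer at each receiver
suffices. The converse requires a new argument, because the Nair--El Gamal
outer bound is not tight for this channel.
\end{abstract}

\section{Introduction}
\label{sec:intro}
We consider a transmitter that communicates with two receivers over fading
channels whose realizations it does not know. Our interest is in low
signal-to-noise ratios (SNRs), where bandwidth is plentiful and rates are
measured per unit of transmitted energy. We find the exact capacity region in
this regime for every pair of fading laws.

Let the noise have unit variance, let $G_i$ be the random power gain to
Receiver~$i$, and let $\mu_i$ be its mean. If served alone, Receiver~$i$ can
get $\mu_i$ nats per unit-energy, whatever the law of $G_i$ \cite{verdu02}.
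Time sharing therefore achieves the private rates per unit-energy that
satisfy
\begin{equation}
\label{eq:tdma}
\frac{\dot R_1}{\mu_1}+\frac{\dot R_2}{\mu_2}\leq 1.
\end{equation}
In the absence of fading nothing better is possible, as can be read off the
capacity region of the Gaussian broadcast channel \cite{cover72,bergmans74}.

With fading, the channel is in general not degraded, and its capacity region
is a long-standing open problem. Inner and outer bounds appear in
\cite{tuninetti03,jafarian08}. For receivers that know the fading, Tse and
Yates \cite{tseyates12} determined the region to within six bits per user,
and this gap was later reduced \cite{yateslei11}. An additive gap, however,
is uninformative when the rates tend to zero. Even degraded fading channels
are hard to evaluate, since Gaussian inputs can be suboptimal \cite{abbe12}.
The earlier work closest to ours is by Lapidoth, Telatar, and Urbanke
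\cite{ltu03}, who asked when time sharing is optimal in the wideband limit.
They treated several models, including a fading one, but only stochastically
degraded ones; see also \cite{caire04}. As far as we know, the limit has not
been determined for general fading laws.

Our starting point is an observation of Koch and Lapidoth
\cite{koch11,koch13}. A threshold placed just below the amplitude of a large
pulse almost never misses the pulse, and yet its false-alarm exponent equals
the full received energy. They used this to show that pulse-position
modulation (PPM) with a one-bit quantizer achieves the capacity per
unit-energy of a single link. We use it to divide the received energy between
two messages. Suppose that a pulse of energy $\xi^2$ is received with gain
$g$, and that the slots are arranged in groups of size $e^{s\xi^2}$. The
threshold test then yields about $(g-s)^+\xi^2$ nats on the group, and
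$\min\{g,s\}\,\xi^2$ nats on the slot within the group. (Here
$a^+\triangleq\max\{a,0\}$.) Both terms are nonlinear in $g$, so two
receivers with the same mean gain can see them differently. We show that
exploiting this difference is all that an optimal code needs to do.

Section~\ref{sec:channel} introduces the channel model and states the main
result. Section~\ref{sec:proof} proves it, except for the analysis of the PPM
scheme, which is the subject of Section~\ref{sec:ppm}.
Section~\ref{sec:sum} derives the sum capacity per unit-energy and a
necessary and sufficient condition for time sharing to be optimal, and it
compares our converse with earlier ones. Section~\ref{sec:summary} reviews
the results and says what remains open.

\section{Channel Model and Capacity Region Per Unit-Energy}
\label{sec:channel}
The messages $M_0,M_1,M_2$ are independent, and $M_j$ is uniform over
$\{1,\ldots,\mathsf{M}_j\}$. Receiver~$i\in\{1,2\}$ wants $(M_0,M_i)$. The
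encoder maps the three messages to complex inputs $x_1,\ldots,x_n$, and
Receiver~$i$ observes
\begin{equation}
\label{eq:channel}
Y_{i,k}=H_{i,k}\,x_k+Z_{i,k},\quad k=1,\ldots,n.
\end{equation}
The noise samples $\{Z_{i,k}\}_k$ are independent and identically distributed
(i.i.d.) circularly-symmetric complex Gaussians of unit variance. The fading
coefficients $\{H_{i,k}\}_k$ are i.i.d. For each $i$, the noise, the fading,
and the messages are independent. We let $G_i$ have the law of $|H_{i,1}|^2$
and assume only that
\begin{equation*}
0<\mu_i\triangleq\Ex[G_i]<\infty.
\end{equation*}
There is no feedback, so any dependence between the two links is immaterial.
In the \emph{coherent} case Receiver~$i$ also observes $\{H_{i,k}\}_k$; in
the \emph{noncoherent} case it does not.

The length $n$ is unrestricted, but every codeword must satisfy
\begin{equation}
\label{eq:energy}
\sum_{k=1}^n|x_k|^2\leq\En.
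\end{equation}
Following \cite{verdu90}, we call a nonnegative triple
$(\dot R_0,\dot R_1,\dot R_2)$ \emph{achievable} if there is a sequence of
codes with $\En\to\infty$, with vanishing probability of error, and with
\begin{equation*}
\liminf\frac{\log\mathsf{M}_j}{\En}\geq\dot R_j,\quad j=0,1,2.
\end{equation*}
All logarithms are natural. The \emph{capacity region per unit-energy}
$\dot{\mathcal C}$ is the closure of the set of achievable triples.

The fading laws will enter through the functions
\begin{equation*}
\phi_i(s)\triangleq\Ex\bigl[\min\{G_i,s\}\bigr],\quad 0\leq s\leq\infty
\end{equation*}
which are continuous and nondecreasing, with $\phi_i(0)=0$ and
$\phi_i(\infty)=\mu_i$. Given a pair $(J,S)$ that takes values in
$\{1,2\}\times[0,\infty]$ and is independent of the gains, we define for
$i=1,2$
\begin{align}
w_i&\triangleq\Ex\bigl[(G_i-S)^+\bigr]=\mu_i-\Ex\bigl[\phi_i(S)\bigr]
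\label{eq:w}\\
p_i&\triangleq\Ex\bigl[\phi_i(S)\,\ind\{J=i\}\bigr]\label{eq:p}
\end{align}
where $\ind\{\cdot\}$ denotes the indicator function.

\begin{theorem}[Main Result]
\label{thm:main}
In both the coherent and the noncoherent case, $\dot{\mathcal C}$ is the set
of nonnegative triples that satisfy
\begin{equation}
\label{eq:region}
\dot R_0+(\dot R_1-p_1)^++(\dot R_2-p_2)^+\leq\min\{w_1,w_2\}
\end{equation}
for some law of $(J,S)$. It is achieved by codes whose inputs take only two
values, $0$ and a large amplitude $\xi$. In the coherent case it is achieved
even if Receiver~$i$ replaces $Y_{i,k}$ by the single bit
\begin{equation}
\label{eq:bit}
B_{i,k}=\ind\bigl\{|Y_{i,k}|\geq|H_{i,k}|\,\xi-\sqrt{\xi}\bigr\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
The converse is in Section~\ref{sec:proof}, and the coding scheme is in
Section~\ref{sec:ppm}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}
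\label{sec:proof}
Let $\mathcal R$ denote the set described by \eqref{eq:region}. We prove here
that $\dot{\mathcal C}\subseteq\mathcal R$ in the coherent case without
quantization. This implies the same inclusion in the other cases, and the
scheme of Section~\ref{sec:ppm} then completes the proof.

The argument compares the two receivers with artificial ones. Artificial
receivers also underlie the bounds in \cite{tseyates12} and \cite{gohari22}.
Ours are built by deleting the weakest fades of both links and then averaging
the quantile functions of what is left.

\subsection{A Dual Description of the Region}
Let $\mathcal V$ be the set of all vectors $(w_1,w_2,p_1,p_2)$ of the form
\eqref{eq:w}--\eqref{eq:p}. It is the convex hull of a continuous image of
$\{1,2\}\times[0,\infty]$, so it is convex and compact. Condition
\eqref{eq:region} says that
\begin{equation*}
c_1w_1+c_2w_2+\lambda_1(p_1-\dot R_1)+\lambda_2(p_2-\dot R_2)\geq\dot R_0
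\end{equation*}
for all weights
\begin{equation}
\label{eq:weights}
c_1,c_2\geq0,\quad c_1+c_2=1,\quad 0\leq\lambda_1,\lambda_2\leq1.
\end{equation}
The left-hand side is affine in the vector and affine in the weights. By the
minimax theorem, the maximum over $\mathcal V$ and the minimum over the
weights can be exchanged. For fixed weights, the maximum is attained by a
deterministic $(J,S)$. Thus, a nonnegative triple lies in $\mathcal R$ if,
and only if,
\begin{equation}
\label{eq:dual}
\dot R_0+\lambda_1\dot R_1+\lambda_2\dot R_2\leq c_1\mu_1+c_2\mu_2+\theta
\end{equation}
for all weights \eqref{eq:weights}. Here
$\alpha_i\triangleq\lambda_i-c_i$ and
$\theta\triangleq\max\{\theta_1,\theta_2\}$, with
\begin{align}
\theta_1&\triangleq\max_{0\leq s\leq\infty}
\bigl\{\alpha_1\phi_1(s)-c_2\phi_2(s)\bigr\}\label{eq:theta1}\\
\theta_2&\triangleq\max_{0\leq s\leq\infty}
\bigl\{\alpha_2\phi_2(s)-c_1\phi_1(s)\bigr\}.\label{eq:theta2}
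\end{align}
In particular, $\mathcal R$ is closed.

If $\lambda_i<c_i$, then raising $\lambda_i$ to $c_i$ leaves $\theta_i=0$
unchanged and does not decrease the left-hand side of \eqref{eq:dual}. It
therefore suffices to prove that every achievable triple satisfies
\eqref{eq:dual} whenever
\begin{equation}
\label{eq:alpha}
0\leq\alpha_1\leq c_2\quad\text{and}\quad0\leq\alpha_2\leq c_1.
\end{equation}

\subsection{Dependence on the Fading Law}
We describe a fading law by its quantile function. Let $\Gamma$ be the convex
set of nonincreasing integrable functions
$\gamma\colon(0,\infty)\to[0,\infty)$ that vanish on $[1,\infty)$. If $T$ is
uniform over $(0,1)$, then every nonnegative random variable of finite mean
has the law of $\gamma(T)$ for some $\gamma\in\Gamma$. Put
\begin{equation*}
\phi_\gamma(s)\triangleq\int_0^\infty\!\min\{\gamma(t),s\}\dd t,\quad
\Lambda_\gamma(q)\triangleq\int_q^\infty\!\gamma(t)\dd t.
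\end{equation*}
For finite $s,q\geq0$ we have $\phi_\gamma(s)\leq qs+\Lambda_\gamma(q)$, with
equality if $\gamma\geq s$ on $(0,q)$ and $\gamma\leq s$ on $(q,\infty)$.
Hence
\begin{align}
\phi_\gamma(s)&=\min_{q\geq0}\bigl\{qs+\Lambda_\gamma(q)\bigr\}
\label{eq:leg1}\\
\Lambda_\gamma(q)&=\sup_{0\leq s<\infty}\bigl\{\phi_\gamma(s)-qs\bigr\}.
\label{eq:leg2}
\end{align}
(In \eqref{eq:leg2}, take $s=\gamma(q)$ if $q>0$, and let $s\to\infty$ if
$q=0$.)

Fix a code satisfying \eqref{eq:energy}, let
$\mathbf X=(X_1,\ldots,X_n)$ be the transmitted codeword, and let $U$ be any
function of the messages. For $\mathbf g\in[0,\infty)^n$, let
$\mathbf Y(\mathbf g)$ have the components $\sqrt{g_k}X_k+Z_k$, with noise as
in \eqref{eq:channel}. Define
\begin{align*}
F_U(\mathbf g)&\triangleq I\bigl(\mathbf X;\mathbf Y(\mathbf g)\bigm|U\bigr)\\
f_U(\gamma)&\triangleq
\Ex\bigl[F_U\bigl(\gamma(T_1),\ldots,\gamma(T_n)\bigr)\bigr],
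\quad\gamma\in\Gamma
\end{align*}
where $T_1,\ldots,T_n$ are i.i.d.\ and uniform over $(0,1)$. A coherent
receiver can undo the phase of the fading. Thus $f_U(\gamma)$ is the mutual
information, conditional on $U$, between $\mathbf X$ and the observations of
a coherent receiver whose gains have the law of $\gamma(T)$.

We shall use the following result of Payar\'o and Palomar \cite{payaro09}. If
$\mathbf A$ is a real random vector taking finitely many values, and if
$\mathbf N$ is an independent standard Gaussian vector, then
\begin{equation}
\label{eq:pp}
\mathbf r\mapsto
I\bigl(\mathbf A;\operatorname{diag}(\mathbf r)^{1/2}\mathbf A+\mathbf N\bigr)
\end{equation}
is jointly concave on the nonnegative orthant. (Its Hessian has the entries
$-\frac12\Ex[K_{k\ell}^2]$, where $K$ is the conditional covariance matrix of
$\mathbf A$ given the output. It is negative semidefinite by the Schur
product theorem.)

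\begin{lemma}
\label{lem:f}
Let $\gamma,\tilde\gamma\in\Gamma$.
\begin{itemize}
\item[(a)] The function $f_U$ is nonnegative and concave on $\Gamma$, and
$f_U(0)=0$.
\item[(b)] If $\tilde\gamma\leq\gamma$, then
\begin{equation*}
0\leq f_U(\gamma)-f_U(\tilde\gamma)
\leq\En\int_0^1\bigl(\gamma(t)-\tilde\gamma(t)\bigr)\dd t.
\end{equation*}
\item[(c)] If $\Lambda_{\tilde\gamma}(q)\leq\Lambda_\gamma(q)$ for all
$q\geq0$, then $f_U(\tilde\gamma)\leq f_U(\gamma)$.
\item[(d)] If $\kappa\geq1$, then
$f_U(\gamma)\leq\kappa f_U\bigl(\gamma(\kappa\,\cdot)\bigr)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Treating real and imaginary parts as separate coordinates, and averaging over
$U$, we see from \eqref{eq:pp} that $F_U$ is jointly concave. It is also
nonnegative and vanishes at the origin. This gives (a).

If $\tilde{\mathbf g}\leq\mathbf g$ componentwise, then observing
$\mathbf Y(\mathbf g)$ is equivalent to observing
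$\mathbf Y(\tilde{\mathbf g})$ together with a second output that has gains
$\mathbf g-\tilde{\mathbf g}$ and independent noise. The second output adds
at most $\sum_k\log\bigl(1+(g_k-\tilde g_k)\Ex|X_k|^2\bigr)$ nats, so
\begin{equation}
\label{eq:lip}
0\leq F_U(\mathbf g)-F_U(\tilde{\mathbf g})
\leq\sum_{k=1}^n(g_k-\tilde g_k)\,\Ex|X_k|^2.
\end{equation}
Averaging and using \eqref{eq:energy} gives (b).

Part (c) is an instance of the increasing concave order \cite{shaked07}. Fix
all arguments of $F_U$ but one, and call the resulting function $\psi$. It is
concave, and by \eqref{eq:lip} it is nondecreasing and Lipschitz. Therefore
\begin{equation*}
\psi(g)=\psi(0)+\int_{(0,\infty]}\min\{g,s\}\dd\nu(s)
\end{equation*}
where $\nu$ is the finite measure for which $\nu((g,\infty])$ is the right
derivative of $\psi$ at $g$. By \eqref{eq:leg1} and the hypothesis,
$\phi_{\tilde\gamma}\leq\phi_\gamma$ on $[0,\infty]$. Integrating against
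$\nu$ yields $\Ex[\psi(\tilde\gamma(T))]\leq\Ex[\psi(\gamma(T))]$. We obtain
(c) by replacing $\tilde\gamma$ with $\gamma$ one coordinate at a time.

For (d), fix $\mathbf g$ and write $Y_k$ for the components of
$\mathbf Y(\mathbf g)$. By the chain rule, $F_U(\mathbf g)=\sum_kd_k$, where
\begin{equation*}
d_k\triangleq h(Y_k|Y_1,\ldots,Y_{k-1},U)-h(Z_k)
\end{equation*}
and $h(\cdot)$ denotes differential entropy. Since conditioning cannot
increase entropy, we have for every $\mathcal K\subseteq\{1,\ldots,n\}$
\begin{equation}
\label{eq:subset}
I\bigl(\mathbf X;\{Y_k\}_{k\in\mathcal K}\bigm|U\bigr)
\geq\sum_{k\in\mathcal K}d_k.
\end{equation}
The law of $\gamma(\kappa T)$ is obtained by keeping $\gamma(T)$ with
probability $1/\kappa$ and replacing it by zero otherwise. So (d) follows by
averaging \eqref{eq:subset} over $\mathbf g$ and over a random set
$\mathcal K$ that contains each index independently with probability
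$1/\kappa$.
\end{IEEEproof}

\subsection{The Converse}
Let $\gamma_i\in\Gamma$ correspond to $G_i$, so $\phi_{\gamma_i}=\phi_i$, and
let $\Lambda_i\triangleq\Lambda_{\gamma_i}$. Write $f_0$, $f_1$, and $f_2$
for $f_U$ when $U$ is $M_0$, $(M_0,M_1)$, and $(M_0,M_2)$, respectively. The
messages are independent, so every output $\mathbf Y=\mathbf Y(\mathbf g)$
satisfies
\begin{multline*}
I(M_1,M_2;\mathbf Y|M_0)\\
\leq I(M_2;\mathbf Y|M_0,M_1)+I(M_1;\mathbf Y|M_0,M_2).
\end{multline*}
As $\mathbf X$ is a function of the messages, this gives
\begin{equation}
\label{eq:sub}
f_0(\gamma)\leq f_1(\gamma)+f_2(\gamma),\quad\gamma\in\Gamma.
\end{equation}
The next lemma is the main step.

\begin{lemma}
\label{lem:key}
For weights satisfying \eqref{eq:weights} and \eqref{eq:alpha},
\begin{equation}
\label{eq:key}
\sum_{i=1}^2\alpha_if_0(\gamma_i)
\leq\theta\En+\sum_{i=1}^2\lambda_if_i(\gamma_i).
\end{equation}
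\end{lemma}
\begin{IEEEproof}
The function $\alpha_1\Lambda_1+\alpha_2\Lambda_2$ is continuous. It equals
$\alpha_1\mu_1+\alpha_2\mu_2\geq\theta$ at $q=0$, and it equals $0\leq\theta$
at $q=1$. We can thus choose $q_0\in[0,1]$ such that
\begin{equation}
\label{eq:q0}
\alpha_1\Lambda_1(q_0)+\alpha_2\Lambda_2(q_0)=\theta.
\end{equation}
We delete the same fraction of weakest fades from both links by setting
$\hat\gamma_i(t)\triangleq\gamma_i(t)\ind\{t<q_0\}$. Then
\begin{align*}
\sum_{i=1}^2\alpha_if_0(\gamma_i)
&\leq\theta\En+\sum_{i=1}^2\alpha_if_0(\hat\gamma_i)\\
&\leq\theta\En+\sum_{j=1}^2
\bigl[\alpha_1f_j(\hat\gamma_1)+\alpha_2f_j(\hat\gamma_2)\bigr]
\end{align*}
where the first step uses Lemma~\ref{lem:f}(b) and \eqref{eq:q0}, and the
second uses \eqref{eq:sub}. It remains to show that the $j$-th bracket is at
most $\lambda_jf_j(\gamma_j)$. The construction is symmetric in the two
receivers, so we only treat $j=1$ and prove
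\begin{equation}
\label{eq:claim}
\alpha_1f_1(\hat\gamma_1)+\alpha_2f_1(\hat\gamma_2)\leq\lambda_1f_1(\gamma_1).
\end{equation}

If $\alpha_2=0$, then \eqref{eq:claim} follows from Lemma~\ref{lem:f}(b) and
$\alpha_1\leq\lambda_1$. Otherwise, let $\kappa\triangleq c_1/\alpha_2$,
which is at least one by \eqref{eq:alpha}. Note that
$\lambda_1=\alpha_1+c_1>0$, and define $\bar\gamma\in\Gamma$ by
\begin{equation*}
\bar\gamma(t)\triangleq
\frac{\alpha_1\hat\gamma_1(t)+c_1\hat\gamma_2(\kappa t)}{\lambda_1}.
\end{equation*}
By Parts (d) and (a) of Lemma~\ref{lem:f}, in this order,
\begin{align}
\alpha_1f_1(\hat\gamma_1)+\alpha_2f_1(\hat\gamma_2)
&\leq\alpha_1f_1(\hat\gamma_1)
+c_1f_1\bigl(\hat\gamma_2(\kappa\,\cdot)\bigr)\nonumber\\
&\leq\lambda_1f_1(\bar\gamma).\label{eq:mix}
\end{align}

We next show that $\Lambda_{\bar\gamma}\leq\Lambda_1$. A change of variable
gives
\begin{equation}
\label{eq:Lbar}
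\lambda_1\Lambda_{\bar\gamma}(q)
=\alpha_1\Lambda_{\hat\gamma_1}(q)+\alpha_2\Lambda_{\hat\gamma_2}(\kappa q).
\end{equation}
If $\kappa q\geq q_0$, then the second term vanishes and the first is at most
$\lambda_1\Lambda_1(q)$. If $\kappa q<q_0$, then also $q<q_0$, and
\eqref{eq:q0} turns \eqref{eq:Lbar} into
\begin{equation}
\label{eq:Lbar2}
\lambda_1\Lambda_{\bar\gamma}(q)
=\alpha_1\Lambda_1(q)+\alpha_2\Lambda_2(\kappa q)-\theta.
\end{equation}
By \eqref{eq:leg2} and \eqref{eq:theta2},
\begin{align*}
\alpha_2\Lambda_2(\kappa q)
&=\sup_s\bigl\{\alpha_2\phi_2(s)-c_1qs\bigr\}\\
&\leq\theta+c_1\sup_s\bigl\{\phi_1(s)-qs\bigr\}
=\theta+c_1\Lambda_1(q)
\end{align*}
so \eqref{eq:Lbar2} is again at most $\lambda_1\Lambda_1(q)$.
Lemma~\ref{lem:f}(c) now yields $f_1(\bar\gamma)\leq f_1(\gamma_1)$, which
with \eqref{eq:mix} proves \eqref{eq:claim}.
\end{IEEEproof}

Let $O_i$ denote everything that Receiver~$i$ observes.
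Lemma~\ref{lem:f}(b), with $U$ constant and $\tilde\gamma=0$, shows that
\begin{equation}
\label{eq:single}
I(\mathbf X;O_i)\leq\mu_i\En.
\end{equation}
Furthermore,
\begin{align*}
I(M_0;O_i)&=I(\mathbf X;O_i)-f_0(\gamma_i)\\
I(M_i;O_i|M_0)&=f_0(\gamma_i)-f_i(\gamma_i).
\end{align*}
If the code has probability of error $\epsilon$, then
\begin{align}
&(1-\epsilon)\bigl(\log\mathsf M_0+\lambda_1\log\mathsf M_1
+\lambda_2\log\mathsf M_2\bigr)-3\log2\nonumber\\
&\quad\leq\sum_{i=1}^2\bigl[c_iI(M_0;O_i)+\lambda_iI(M_i;O_i|M_0)\bigr]
\nonumber\\
&\quad=\sum_{i=1}^2\bigl[c_iI(\mathbf X;O_i)+\alpha_if_0(\gamma_i)
-\lambda_if_i(\gamma_i)\bigr]\nonumber\\
&\quad\leq c_1I(\mathbf X;O_1)+c_2I(\mathbf X;O_2)+\theta\En\label{eq:fano}
\end{align}
where we used Fano's inequality in the first step and Lemma~\ref{lem:key} in
the last. We apply \eqref{eq:single}, divide by $\En$, and let
$\En\to\infty$ and $\epsilon\to0$. This gives \eqref{eq:dual}, and hence
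$\dot{\mathcal C}\subseteq\mathcal R$.

\section{Two-Level Pulse-Position Modulation}
\label{sec:ppm}
We now show that $\mathcal R\subseteq\dot{\mathcal C}$. A \emph{frame}
consists of $\mathsf A$ groups of $\mathsf B$ slots each. To send the pair
$(W,V)$, the transmitter puts the amplitude $\xi$ in slot $V$ of group $W$
and is silent elsewhere. Every frame thus has energy $\xi^2$. We let the
sizes grow with $\xi$ in such a way that
\begin{equation*}
\frac{\log\mathsf A}{\xi^2}\to L\quad\text{and}\quad
\frac{\log\mathsf B}{\xi^2}\to s
\end{equation*}
for some finite $L,s\geq0$. In this section, $O_i$ denotes the observations
of Receiver~$i$ during one frame. These are either the outputs
$\{Y_{i,k}\}_k$ without the fading, or the pairs $\{(H_{i,k},B_{i,k})\}_k$
with $B_{i,k}$ as in \eqref{eq:bit}. An unquantized coherent receiver can
form either of them.

\begin{lemma}
\label{lem:ppm}
If $(W,V)$ is uniformly distributed, then for both kinds of observations
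\begin{align}
\liminf_{\xi\to\infty}\frac{I(W;O_i)}{\xi^2}
&\geq\Ex\bigl[\min\{(G_i-s)^+,L\}\bigr]\label{eq:group}\\
\liminf_{\xi\to\infty}\frac{I(V;O_i|W)}{\xi^2}&\geq\phi_i(s).\label{eq:slot}
\end{align}
\end{lemma}
\begin{IEEEproof}
We drop the index $i$. Fix an integer $r\geq1$ and let
\begin{equation*}
\pi_r(g)\triangleq\min\bigl\{r,\,2^{-r}\lfloor2^rg\rfloor\bigr\}\leq g.
\end{equation*}
Let $\hat G$ be the result of applying $\pi_r$ to the power gain in the slot
that carries the pulse. It takes finitely many values and has the law of
$\pi_r(G)$. Because the fading is i.i.d., it is independent of $(W,V)$.

Using $(O,\hat G)$, we \emph{mark} some of the slots. For the first kind of
observations, slot $k$ is marked if
\begin{equation}
\label{eq:mark}
|Y_k|\geq\hat G^{1/2}\xi-\sqrt\xi.
\end{equation}
For the second kind, it is marked if $B_k=1$ and $|H_k|^2\geq\hat G$, which
implies \eqref{eq:mark}. This is the threshold test of \cite{koch11}, with
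the threshold adapted to the gain.

Condition on $(W,V)$ and on $\hat G=g$, and recall that
$\Pr(|Z_k|\geq z)=e^{-z^2}$ for $z\geq0$. The slot of the pulse is marked
whenever its noise has magnitude at most $\sqrt\xi$, so it is missed with
probability at most $e^{-\xi}$. By \eqref{eq:mark}, each empty slot is marked
with probability at most
\begin{equation*}
\beta_g\triangleq\exp\Bigl(-\bigl[(\sqrt g\,\xi-\sqrt\xi)^+\bigr]^2\Bigr)
=e^{-(g+o(1))\xi^2}.
\end{equation*}

Consider the list of groups that contain a marked slot. By the union bound,
the expected number of wrong groups on it is at most
$\mathsf{AB}\beta_g$. Fano's inequality for lists and Jensen's inequality
give
\begin{align*}
H(W|O,\hat G=g)
&\leq\log2+e^{-\xi}\log\mathsf A+\log(1+\mathsf{AB}\beta_g)\\
&=\bigl((L+s-g)^++o(1)\bigr)\xi^2.
\end{align*}
The same reasoning, applied to the list of marked slots in group $W$, gives
\begin{equation*}
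H(V|O,W,\hat G=g)\leq\bigl((s-g)^++o(1)\bigr)\xi^2.
\end{equation*}
We subtract these bounds from $\log\mathsf A$ and $\log\mathsf B$. Since
mutual information is nonnegative, we obtain
\begin{align*}
I(W;O|\hat G=g)&\geq\bigl(\min\{(g-s)^+,L\}-o(1)\bigr)\xi^2\\
I(V;O|W,\hat G=g)&\geq\bigl(\min\{g,s\}-o(1)\bigr)\xi^2.
\end{align*}
We now average over the finitely many values of $g$. Removing the
conditioning on $\hat G$ lowers each mutual information by at most
$H(\hat G)$, which does not depend on $\xi$. This proves \eqref{eq:group} and
\eqref{eq:slot} with $\pi_r(G)$ in place of $G$. The lemma follows by
monotone convergence as $r\to\infty$.
\end{IEEEproof}

The frames are combined by superposition coding \cite{cover72}, with the
second layer time-shared between the receivers, as in randomized time
division \cite{hajek79,nair07}. Since $\phi_1$ and $\phi_2$ are continuous on
$[0,\infty]$ and $\dot{\mathcal C}$ is closed, we may assume that $S$ is
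finite and takes finitely many values. Fix $L$ and $\xi$. We send $m$ frames
according to a fixed schedule, in which a fraction $\Pr(J=j,S=s)+o(1)$ of the
frames have parameter $s$ and are \emph{assigned} to Receiver~$j$. The total
energy is $m\xi^2$.

We draw three independent codebooks with independent and uniformly
distributed symbols. The codeword from the first one specifies the group $W$
in all $m$ frames, and it carries a message for both receivers. For $j=1,2$,
a further codeword specifies the slot $V$ in the frames assigned to
Receiver~$j$, and it carries a message for that receiver alone.

Each receiver first decodes the groups. Averaged over the codebooks, the
slots $V$ are independent, uniform, and independent of the first codebook.
The channel from $W$ to $O_i$ is then memoryless from frame to frame. By the
random coding argument, both receivers succeed as $m\to\infty$ if the rate
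per frame is below the average of $I(W;O_i)$ over the schedule for $i=1,2$.
Receiver~$j$ then decodes its own codeword over the memoryless channel from
$V$ to $(O_j,W)$, to which each frame assigned to it contributes
$I(V;O_j|W)$ nats.

We divide these rates by $\xi^2$, apply Lemma~\ref{lem:ppm}, and let first
$\xi$ and then $L$ tend to infinity. It follows that
\begin{equation*}
\bigl(\min\{w_1,w_2\},\,p_1,\,p_2\bigr)\in\dot{\mathcal C}.
\end{equation*}
The message decoded by both receivers can carry $M_0$ together with a part of
each $M_i$ of rate $(\dot R_i-p_i)^+$. This achieves every triple satisfying
\eqref{eq:region} and completes the proof of Theorem~\ref{thm:main}.

\section{Sum Capacity and Time Sharing}
\label{sec:sum}
The first two propositions below concern private messages only, so
$\dot R_0=0$. They involve the nonnegative numbers
\begin{align*}
\delta_1&\triangleq\max_{0\leq s\leq\infty}\bigl\{\phi_1(s)-\phi_2(s)\bigr\}\\
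\delta_2&\triangleq\max_{0\leq s\leq\infty}\bigl\{\phi_2(s)-\phi_1(s)\bigr\}.
\end{align*}

\begin{proposition}
\label{prop:sum}
The largest value of $\dot R_1+\dot R_2$ in $\dot{\mathcal C}$ is
\begin{equation}
\label{eq:sum}
\dot C_{\textnormal{sum}}
=\frac{\delta_1\mu_1+\delta_2\mu_2+\delta_1\delta_2}{\delta_1+\delta_2}
\end{equation}
(read as $\mu_1$ if $\delta_1=\delta_2=0$). It is at most
$\frac54\max\{\mu_1,\mu_2\}$, and the constant $\frac54$ cannot be lowered.
\end{proposition}
\begin{IEEEproof}
By \eqref{eq:region}, $\dot C_{\textnormal{sum}}$ is the maximum over
$\mathcal V$ of $\min\{w_1,w_2\}+p_1+p_2$. By the minimax theorem, this is
the minimum over $(c_1,c_2)$ of
\begin{equation*}
c_1\mu_1+c_2\mu_2+\max\{c_2\delta_1,\,c_1\delta_2\}.
\end{equation*}
Taking $s=\infty$ shows that $\delta_1\geq\mu_1-\mu_2\geq-\delta_2$, which
settles the case $\delta_1=\delta_2=0$. Otherwise, the expression is
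nonincreasing in $c_1$ up to $c_1=\delta_1/(\delta_1+\delta_2)$ and
nondecreasing afterwards. This gives \eqref{eq:sum}.

If $s_1$ and $s_2$ attain $\delta_1$ and $\delta_2$, then
\begin{equation*}
\delta_1+\delta_2=\bigl[\phi_1(s_1)-\phi_1(s_2)\bigr]
+\bigl[\phi_2(s_2)-\phi_2(s_1)\bigr].
\end{equation*}
One bracket is nonpositive, so $\delta_1+\delta_2\leq\max\{\mu_1,\mu_2\}$.
The upper bound now follows from
$\delta_1\delta_2\leq(\delta_1+\delta_2)^2/4$.

For sharpness, fix $a>2$. Let $G_1$ equal $a$ with probability $1/a$ and $0$
otherwise. Let $G_2$ equal $(1+a^2)/2$ with probability $1/a^2$ and $1/2$
otherwise. Then $\mu_1=\mu_2=1$, and the choices $s=a$ and $s=1/2$ show that
$\delta_1,\delta_2\geq1/2-1/a$. Hence \eqref{eq:sum} tends to $5/4$ as
$a\to\infty$.
\end{IEEEproof}

\begin{proposition}
\label{prop:tdma}
If $\mu_1<\mu_2$, then the time-sharing region \eqref{eq:tdma} contains all
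achievable pairs if, and only if,
\begin{equation}
\label{eq:cond}
\frac{\phi_2(s)}{\mu_2}\leq\frac{\phi_1(s)}{\mu_1}\quad\text{for all }s\geq0.
\end{equation}
If $\mu_1=\mu_2$, then it does so if, and only if, $\delta_1\delta_2=0$.
\end{proposition}
\begin{IEEEproof}
The second claim follows from \eqref{eq:sum}. For the first, take
$\lambda_1=1$ and $\lambda_2=\mu_1/\mu_2$. The largest value of
$\dot R_1+\lambda_2\dot R_2$ is the maximum over $\mathcal V$ of
$\min\{w_1,w_2\}+p_1+\lambda_2p_2$, which is the minimum over $(c_1,c_2)$ of
$c_1\mu_1+c_2\mu_2+\theta$. Time sharing is optimal exactly when this minimum
is $\mu_1$. Since $\theta\geq0$, that happens exactly when $\theta=0$ at
$(c_1,c_2)=(1,0)$, which is \eqref{eq:cond}.
\end{IEEEproof}

Condition \eqref{eq:cond} holds if $G_2$ has the law of $aG_1$ for some
$a>1$, because then $\phi_2(s)/\mu_2=\phi_1(s/a)/\mu_1$. Time sharing is thus
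optimal for two Rayleigh-fading links. In contrast, \eqref{eq:cond} fails at
$s=\mu_2$ if the stronger link is unfaded and the weaker one is
Rayleigh-fading.

We next relate $\dot{\mathcal C}$ to the ordinary capacity region
$\mathcal C(\Pw)$, in nats per channel use, under the constraint
$\sum_k|x_k|^2\leq n\Pw$.

\begin{proposition}
\label{prop:power}
For every $\Pw>0$ and all weights satisfying \eqref{eq:weights} and
\eqref{eq:alpha}, each $(R_0,R_1,R_2)\in\mathcal C(\Pw)$ satisfies
\begin{equation*}
R_0+\lambda_1R_1+\lambda_2R_2
\leq\sum_{i=1}^2c_i\,\Ex\bigl[\log(1+\Pw G_i)\bigr]+\theta\Pw.
\end{equation*}
Moreover, $\mathcal C(\Pw)/\Pw$ is contained in $\dot{\mathcal C}$ and
converges to it as $\Pw\downarrow0$.
\end{proposition}
\begin{IEEEproof}
The inequality follows from \eqref{eq:fano} with $\En=n\Pw$ and the
single-user bound $I(\mathbf X;O_i)\leq n\Ex[\log(1+\Pw G_i)]$. The inclusion
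then follows from $\log(1+x)\leq x$ and \eqref{eq:dual}. Conversely, every
point of $\dot{\mathcal C}$ is approximated arbitrarily well by the scheme of
Section~\ref{sec:ppm} with some fixed $\xi$ and with frames of some bounded
length $\mathsf N$. For $\Pw\leq\xi^2/\mathsf N$, we can send
$\lfloor n\Pw/\xi^2\rfloor$ such frames in $n$ channel uses and fill the
remaining slots with zeros. The resulting rates are $\Pw$ times the rates per
unit-energy of the scheme.
\end{IEEEproof}

We close this section with an example. Let $G_1$ be $0$ or $2$ with equal
probability, and let $G_2$ be $1/2$ with probability $5/6$ and $7/2$ with
probability $1/6$. Both means equal one, so time sharing gives a sum rate per
unit-energy of one. The function $\phi_1-\phi_2$ is piecewise linear, with
the values $0,-\frac14,\frac14,0$ at its breakpoints
$s=0,\frac12,2,\frac72$. Thus $\delta_1=\delta_2=\frac14$ and
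\begin{equation*}
\dot C_{\textnormal{sum}}=\frac98.
\end{equation*}
This is attained when $(J,S)$ equals $(1,2)$ or $(2,\frac12)$ with equal
probability.

The outer bound of Nair and El Gamal \cite{nair07} does not give this value.
In the coherent case, with $O_i=(Y_i,H_i)$, it can be written as
\begin{align*}
R_1&\leq I(U_1;O_1),\qquad R_2\leq I(U_2;O_2)\\
R_1+R_2&\leq I(U_1;O_1)+I(X;O_2|U_1)\\
R_1+R_2&\leq I(U_2;O_2)+I(X;O_1|U_2).
\end{align*}
The usual single-letterization of these expressions is valid for arbitrary
$U_1,U_2$, so we may evaluate them on a frame and normalize by its length.
Place the pulse uniformly in a frame of $e^{(4+o(1))\xi^2}$ slots, with the
frame and group sizes being powers of two. With probability $1/5$, let $U_1$
and $U_2$ reveal the position of the pulse. Otherwise, let $U_1$ reveal its
group for $s=1/2$, and let $U_2$ reveal its group for $s=2$. By
Lemma~\ref{lem:ppm}, the terms $I(U_1;O_1)$ and $I(X;O_1|U_2)$ are at least
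$(\frac45-o(1))\xi^2$, and the other two are at least
$(\frac25-o(1))\xi^2$. The bound therefore fails to exclude
$(\dot R_1,\dot R_2)=(\frac45,\frac25)$, whose sum is $\frac65>\frac98$.

\section{Summary and Conclusion}
\label{sec:summary}
We have determined the capacity region per unit-energy of the two-receiver
fading broadcast channel without transmitter knowledge of the fading. The
result covers all memoryless fading laws of finite mean power and assumes no
ordering between the receivers. The region is achieved by sending rare large
pulses and detecting them with the asymmetric threshold test of
\cite{koch11}. The group in which a pulse lies is decoded by both receivers,
and its slot within the group is decoded by one of them.

On a single link, only the mean gain matters at low SNR. On a broadcast
channel the shapes of the fading laws matter too, through the functions
$\phi_1$ and $\phi_2$. The sum rate per unit-energy can exceed that of the
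better link by any amount below 25 percent. Knowledge of the fading at the
receivers, on the other hand, does not enlarge the region.

At a fixed positive SNR our converse gives only the outer bound of
Proposition~\ref{prop:power}, and the exact capacity region for general
fading laws remains open. So does the capacity region per unit-energy with
three or more receivers.

\end{document}
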